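\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{hyp}[theor]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Md}{\mathbb M}
\newcommand{\Sd}{\mathbb S}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Dc}{\mathcal D}
\newcommand{\one}{\mathds 1}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Ld}{\mathrm L}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
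\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Bp}{\bar{\boldsymbol B}_{\mathrm{pas}}}
\newcommand{\Ba}{\bar{\boldsymbol B}_{\mathrm{act}}}
\newcommand{\bb}{\bar{\boldsymbol b}}
\newcommand{\cc}{\bar{\boldsymbol c}}
\newcommand{\cvf}{\rightharpoonup}
\newcommand{\sts}{\overset{2}{\to}}
\newcommand{\wts}{\overset{2}{\rightharpoonup}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\noindent}

\title[Active suspensions at all sensing scales]{Homogenization of active suspensions\\at all sensing scales\\and up to vanishing viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the model of Bernou, Duerinckx, and Gloria for a random suspension of rigid swimmers of size $\e$ in a steady Stokes flow, in which each swimmer reacts to the fluid strain averaged over a distance $\delta$. For small activity, and assuming only ergodicity, we prove homogenization for every relative size of $\e$ and $\delta$. This includes the natural case $\delta\sim\e$, which was left open and leads to a new nonlinear corrector problem. For $\e\ll\delta$ and bounded swimming forces, we replace the smallness of the activity by a sharp condition on the effective law alone. Homogenization then persists for pushers up to the activity at which the effective viscosity vanishes. Counterexamples show that no assumption of this last result can be dropped.
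\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{General overview}
Swimming micro-organisms change the viscosity of the liquid that carries them, and for bacteria of pusher type the measured value can fall to nearly zero~\cite{Lopez}. Most rigorous derivations of such effects concern dilute suspensions: Girodroux-Lavigne~\cite{GL} obtained the active stress for prescribed orientations, and Duerinckx~\cite{D23} derived kinetic models of Doi type. Beyond the dilute regime, Bernou, Duerinckx, and Gloria~\cite{BDG} built on the theory of passive suspensions~\cite{DG21,DG22} to analyze a nonlinear steady model. In it, particles of size $\e$ select their swimming force according to the strain averaged over a distance $\delta$, which we call the sensing scale.

Let $\kappa$ be the strength of the activity and $2\e\ell$ the minimal distance between particles. Assuming that $\kappa\ell^{\eta-d}$ is small for some $\eta>0$, homogenization is proved in~\cite[Theorems~1.7 and~1.8]{BDG} in two cases: when $\delta$ is fixed, and when $\delta\downarrow0$ with
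\[\delta^{-s}\e\to0\qquad\text{for some $s>d+1$}.\]
The second case also requires a quantitative mixing condition and a structural assumption on the forces at large strain. Two limitations are pointed out in that work: the natural choice $\delta\sim\e$ is beyond the method, and the smallness condition rules out a reduction of the viscosity of order one. We know of no later progress on either point.

The present article removes both limitations. We first prove homogenization for all values of $\lim\delta/\e\in[0,\infty]$, for ergodic suspensions and Lipschitz forces, with the optimal exponent $\eta=0$ in the range $\delta\ge\e\ell$ considered in~\cite{BDG}. We then show that for $\e\ll\delta$ the result is not perturbative: for bounded forces it holds as long as the effective active stress is dominated by the effective passive stress.

We use no quantitative estimate on correctors. Instead we work with the two-scale convergence of Zhikov and Pyatnitskii~\cite{ZP}, which G\'erard-Varet and H\"ofer~\cite{GVH} have applied to another problem on suspensions. The non-perturbative result rests on a compactness property of the sensed strain. To prove it, we apply the oscillating test functions of Murat and Tartar~\cite{MT} at the scale~$\delta$, and then perturb the exponent of integrability in the manner of Meyers~\cite{Meyers}.

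\subsection{Reminder on passive suspensions}
Let $d\ge2$, and let $(\Omega,\mathbb P)$ be a standard probability space with a measurable, measure-preserving, ergodic action $\tau$ of $\R^d$. A random variable $X$ is identified with the stationary field $X(y)=X(\tau_y\omega)$, and we set $X^\e:=X(\cdot/\e)$. We write $\Sd$ for the symmetric matrices, $\Md$ for the symmetric trace-free ones, $B$ for the unit ball, and $\D(u):=(\nabla u)^s$ for the symmetric gradient.

\begin{hyp}[Particles]\label{hyp:part}
The particles $I_n=x_n+I_n^\circ$ are given by a nonempty stationary marked point process. Each $I_n^\circ\subset B$ is a connected open set with connected boundary, satisfying interior and exterior ball conditions with radius $\vartheta\in(0,1]$. For some $\ell\ge\vartheta$, the sets $I_n+\ell B$ are pairwise disjoint.
\end{hyp}

Connected boundaries make the fluid domain connected, as is needed to anchor the pressure by one constant. Set $\Ic:=\bigcup_nI_n$ and $\lambda:=\E[\one_\Ic]\in(0,1)$, so that $\lambda\lesssim\ell^{-d}$.

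Let $\Ld^2_\pot$ be the closure of $\{\nabla\phi:\phi\in H^1(\Omega)^d\}$ in $\Ld^2(\Omega)^{d\times d}$. The admissible stationary strains are
\[\Vc:=\big\{e=E+Z^s\,:\,E\in\Md,~Z\in\Ld^2_\pot,~\tr Z=0,~e\one_\Ic=0\big\},\quad\Vc_0:=\{e\in\Vc:\E[e]=0\}.\]
These spaces are closed, since $\E|Z|^2=2\E|Z^s|^2$ for trace-free $Z\in\Ld^2_\pot$. We denote by $\Pi_0$ the orthogonal projection of $\Ld^2(\Omega;\Sd)$ onto $\Vc_0$. For $E\in\Md$, let $\Psi_E$ be the element of $\Vc$ that has mean $E$ and is orthogonal to $\Vc_0$. This is $E+\D(\psi_E)$, with $\psi_E$ the passive corrector of~\cite{DG21}. The passive effective viscosity $\Bp\ge\Id$ is given by
\[F:\Bp E:=\E[\Psi_F:\Psi_E],\qquad E,F\in\Md.\]

\subsection{Hydrodynamic model for active suspensions}
Each swimmer exerts, in the ball $B_n:=B_2(x_n)$, a force field that depends on a strain $E\in\Md$.

\begin{hyp}[Swimming forces]\label{hyp:swim}
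The maps $f_n:\Md\to\Ld^2(B_n)^d$ are stationary jointly with the particles. They satisfy $\int_{B_n}f_n(E)\cdot v=0$ for all rigid motions $v$, and
\[\|f_n(0)\|_{\Ld^2(B_n)}\le1,\qquad\|f_n(E)-f_n(E')\|_{\Ld^2(B_n)}\le|E-E'|.\]
\end{hyp}

This covers the forces of~\cite{BDG}, up to absorbing a constant into $\kappa$. We call the forces \emph{sublinear} if $\|f_n(E)\|_{\Ld^2}=o(|E|)$ as $|E|\to\infty$, uniformly in $n$ and $\omega$. This is the case for swimmers that can only produce a bounded force.

Fix a bounded Lipschitz domain $U$ and a kernel $\chi\in C_c^\infty(B)$ with $\chi\ge0$ and $\int\chi=1$. Let $\chi_\delta:=\delta^{-d}\chi(\cdot/\delta)$, and let $\chi_0$ be the Dirac mass. Functions on $U$ or $B_n$ are extended by zero. Set $\Nc_\e:=\{n:\e(I_n+\ell B)\subset U\}$, $\Ic_\e:=\bigcup_{n\in\Nc_\e}\e I_n$, and
\[V_\e:=\{v\in H^1_0(U)^d:\Div v=0,~\D(v)=0\text{ in }\Ic_\e\}.\]
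Given $\kappa\ge0$, $\delta>0$, and $h\in\Ld^2(U)^d$, a \emph{solution} is a field $u_\e\in V_\e$ such that, for all $v\in V_\e$,
\begin{equation}\label{eq:model}
2\int_U\D(u_\e):\D(v)=\int_{U\setminus\Ic_\e}h\cdot v+\frac\kappa\e\sum_{n\in\Nc_\e}\int_Uf_n\Big(\fint_{\e I_n}\chi_\delta\ast\D(u_\e)\Big)(\tfrac\cdot\e)\cdot v.
\end{equation}
Its pressure is the function $P_\e\in\Ld^2(U)$, vanishing in $\Ic_\e$ and of mean zero, such that~\eqref{eq:model} holds for all $v\in H^1_0(U)^d$ with $\D(v)=0$ in $\Ic_\e$ once $\int_UP_\e\Div v$ is added to the right-hand side. This is the weak form of the system in~\cite[Section~1.3]{BDG}.\footnote{The rescaled forces are printed there with an additional factor $\e^{-d}$. We use the normalization that matches the correctors and the effective coefficients of that article.}

It is convenient to write forces as stresses. By Korn's inequality, there is a unique $g_n(E)\in\D(H^1(B_n)^d)$ such that
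\[\int_{B_n}f_n(E)\cdot v=-2\int_{B_n}g_n(E):\D(v)\qquad\text{for all }v\in H^1(B_n)^d,\]
and $f_n(E)\mapsto g_n(E)$ is linear and bounded on $\Ld^2$. For an $\Md$-valued field $Y$, we define
\[\Gc(Y):=\sum_ng_n\Big(\fint_{I_n}Y\Big),\qquad\Gc_\e(Y):=\sum_{n\in\Nc_\e}g_n\Big(\fint_{\e I_n}Y\Big)(\tfrac\cdot\e).\]

\subsection{Heuristics and effective laws}
Suppose that $\delta/\e\to\rho\in[0,\infty]$. Near a point where the macroscopic strain is $E$, one expects the microscopic strain to look like some $e\in\Vc$ with mean $E$. The swimmers then sense $\chi_\rho\ast e$, with the convention $\chi_\infty\ast e:=\E[e]$. Equilibrium requires that $e+\kappa\Gc(\chi_\rho\ast e)$ be orthogonal to $\Vc_0$. This leads to the corrector problem
\begin{equation}\label{eq:cell}
e_E^\rho=\Psi_E-\kappa\Pi_0G_E^\rho,\qquad G_E^\rho=\Gc(\chi_\rho\ast e_E^\rho),
\end{equation}
and to the effective active law $\Ba^\rho:\Md\to\Md$ defined by
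\[F:\Ba^\rho(E):=\E[\Psi_F:G_E^\rho].\]
For $\rho=\infty$ we simply have $G_E^\infty=\Gc(E)$, and $\Ba:=\Ba^\infty$ is the active viscosity of~\cite{BDG}. For finite $\rho$, each swimmer senses its own flow and that of its neighbors. The problem~\eqref{eq:cell} is then nonlinear, and $\Ba^\rho$ depends on $\kappa$.

If also $\delta\to\delta_0$, the expected limit system for $(\bar u,\bar P)\in H^1_0(U)^d\times\Ld^2(U)/\R$ is
\begin{equation}\label{eq:hom}
-\Div\big(2\Bp\D(\bar u)+2\kappa\Ba^\rho(\bar E)\big)+\nabla\bar P=(1-\lambda)h,\qquad\Div\bar u=0\qquad\text{in }U,
\end{equation}
where $\bar E:=\chi_{\delta_0}\ast\D(\bar u)$. It is local when $\delta_0=0$.

\subsection{Main results: well-posedness and homogenization}
Hypotheses~\ref{hyp:part} and~\ref{hyp:swim} are assumed throughout.

\begin{prop}[Well-posedness]\label{prop:wp}
There is $c_0=c_0(d,\vartheta,\chi)>0$ such that, if
\begin{equation}\label{eq:small}
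\kappa\le c_0\min\{\ell,1+\delta/\e\}^d,
\end{equation}
then~\eqref{eq:model} has a unique solution, and
\begin{equation}\label{eq:apriori}
\|\nabla u_\e\|_{\Ld^2(U)}+\|P_\e\|_{\Ld^2(U)}\lesssim_U(1+\kappa)(1+\|h\|_{\Ld^2(U)}).
\end{equation}
If the forces are sublinear, then solutions exist for every $\kappa$, and they are all bounded in $H^1_0(U)^d$ uniformly in $\e,\delta$.
\end{prop}

For $\delta\ge\e\ell$, condition~\eqref{eq:small} reads $\kappa\ell^{-d}\le c_0$. From now on, limits are taken along sequences of pairs $(\e,\delta)$ such that
\begin{equation}\label{eq:regime}
\e\to0,\qquad\delta\to\delta_0\in[0,\infty),\qquad\delta/\e\to\rho\in[0,\infty].
\end{equation}
In both theorems, the exceptional null set is independent of $h$ and of the sequence.

\begin{theor}[Homogenization at all sensing scales]\label{th:all}
Assume~\eqref{eq:regime}, and let~\eqref{eq:small} hold along the sequence. Then~\eqref{eq:cell} and~\eqref{eq:hom} are uniquely solvable, and almost surely
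\begin{equation}\label{eq:conv}
u_\e\cvf\bar u~\text{ in }H^1_0(U)^d,\qquad P_\e\cvf(1-\lambda)\big(\bar P+\bb:\D(\bar u)+\kappa\cc^\rho(\bar E)\big)~\text{ in }\Ld^2(U).
\end{equation}
Here $\bb,\cc^\rho$ are defined in~\eqref{eq:bc}, and the constant in $\bar P$ is chosen so that the limit has mean zero. Moreover, in the strong two-scale sense of Section~\ref{sec:2s},
\begin{equation}\label{eq:corr}
\D(u_\e)\sts\Psi_{\D(\bar u)}-\kappa\Pi_0G^\rho_{\bar E}.
\end{equation}
\end{theor}

The case $\rho=\infty$ extends the two homogenization theorems of~\cite{BDG} to the whole range $\e\ll\delta$, with no mixing and no large-strain assumption. Their effective law does not extend to $\e\lesssim\delta$: as $\rho$ decreases from $\infty$ to $0$, the law $\Ba^\rho$ passes continuously from $\Ba$ to a constant, cf.~Lemma~\ref{lem:cell}.

To go beyond small activity, we compare the active and passive effective stresses through
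\[\theta:=\kappa\sup_{E\ne E'}\frac{|\Bp^{-1/2}(\Ba(E)-\Ba(E'))|}{|\Bp^{1/2}(E-E')|}.\]
We have $\theta\lesssim\kappa\lambda$, so~\eqref{eq:small} implies $\theta<1$ for small $c_0$.

\begin{theor}[Homogenization up to the critical activity]\label{th:crit}
Assume~\eqref{eq:regime} with $\rho=\infty$, and let $\theta<1$. Then~\eqref{eq:hom} is uniquely solvable and, almost surely, every sequence of solutions that is bounded in $H^1_0(U)^d$ satisfies~\eqref{eq:conv}.

In particular, for sublinear forces, solutions exist and every sequence of solutions satisfies~\eqref{eq:conv}. If $\|f_n(E)\|_{\Ld^2}$ is uniformly bounded, then~\eqref{eq:corr} holds as well.
\end{theor}

We do not claim that microscopic solutions are unique in this setting, and neither theorem provides a rate.

\subsection{Viscosity reduction and optimality}
Theorem~\ref{th:crit} allows the viscosity to be reduced to any positive fraction of its passive value.

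\begin{prop}[Vanishing viscosity]\label{prop:visc}
Assume that $I_n^\circ=B$ and $\ell\ge\ell_0(d)$. Let either $\pi(E)=E/\max\{1,|\Bp^{1/2}E|\}$ or $\pi(E)=E$. There are forces satisfying Hypothesis~\ref{hyp:swim}, bounded in the first case and linear in the second, such that for some $c=c(d)>0$ and all $\kappa$,
\[\theta=c\kappa\lambda,\qquad\Bp E+\kappa\Ba(E)=\Bp(E-\theta\pi(E)).\]
\end{prop}

With the bounded forces, homogenization holds for every $\kappa<(c\lambda)^{-1}$, and the effective viscosity at small strain is exactly $(1-c\kappa\lambda)\Bp$. These forces are of pusher type: they expel fluid along the directions of extension.

The conclusion that solutions exist and all converge was obtained under three assumptions: $\theta<1$, sublinear forces, and $\e\ll\delta$. None of them can be dropped.

\begin{prop}[Optimality]\label{prop:sharp}
Let $h(x)=(0,x_1,0,\dots,0)$ and $\theta_0\in(0,1)$.
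\begin{enumerate}[(i)]
\item For the linear forces of Proposition~\ref{prop:visc} with $\theta=1$, almost surely, no sequence of solutions with $\e\ll\delta\ll1$ is bounded in $H^1_0(U)^d$. For the bounded forces with $\theta=1$, the system~\eqref{eq:hom} with $\rho=\infty$, $\delta_0=0$, and zero right-hand side has infinitely many solutions.
\item There are a suspension with linear forces and $\theta\le\theta_0$, and a sequence $\e\to0$, such that for $\delta=\sqrt\e$, almost surely, no sequence of solutions is bounded in $H^1_0(U)^d$.
\item Let $\rho\in(0,\infty)$, and assume that $\chi$ does not coincide near $0$ with a polynomial of degree at most two. There is a suspension with smooth bounded forces and $\theta\le\theta_0$ such that for $\delta=\rho\e$, almost surely, sequences of solutions have uncountably many distinct weak limits.
\end{enumerate}
\end{prop}

For particles on a cubic lattice, item~(i) occurs at $\kappa\simeq\ell^d$. Thus, in the range $\delta\ge\e\ell$, condition~\eqref{eq:small} is optimal for~\eqref{eq:apriori} up to the value of $c_0$.

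\bigskip\noindent{\bf Outline of the article.}
Correctors are constructed in Section~\ref{sec:cor}. Section~\ref{sec:hom} contains the proofs of Proposition~\ref{prop:wp} and of both theorems. Propositions~\ref{prop:visc} and~\ref{prop:sharp} are proved in Section~\ref{sec:ex}.

\bigskip\noindent{\bf Notation.}
\begin{enumerate}[---]
\item $\|\cdot\|$ is the $\Ld^2$ norm on $\R^d$, $\Omega$, or $U\times\Omega$, according to the context.
\item Constants in $\lesssim$ depend only on $d,\vartheta,\chi$, and on subscripts. In Sections~\ref{sec:2s}--\ref{sec:crit} they may depend on all fixed data, but not on $\e,\delta$.
\item We set $\Ic^+:=\bigcup_nB_n$, $\Ic_\e^+:=\bigcup_{n\in\Nc_\e}\e B_n$, and $\check\chi(x):=\chi(-x)$.
\item $\Pi_\e$ is the orthogonal projection of $\Ld^2(\R^d;\Sd)$ onto $\D(V_\e)$.
\end{enumerate}

\section{Corrector problems}\label{sec:cor}

We begin with three consequences of the hypotheses. First, comparing volumes gives
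\begin{equation}\label{eq:count}
\sharp\{n:x_n\in B_R(x)\}\lesssim(1+R/\ell)^d.
\end{equation}
Second, the balls $B_n$ therefore have bounded overlap, so that
\begin{equation}\label{eq:Lip}
\|\Gc_\e(Y)-\Gc_\e(Y')\|_{\Ld^q(\R^d)}\lesssim\|Y-Y'\|_{\Ld^q(\Ic_\e)},\qquad q=1,2,
\end{equation}
and likewise $\|\Gc(Y)-\Gc(Y')\|\lesssim\|\one_\Ic(Y-Y')\|$ on $\Ld^2(\Omega;\Md)$.

Third, we recall a standard extension result, see e.g.~\cite{DG21}. For divergence-free $v\in H^1(I_n)^d$, there is a divergence-free $T_nv\in H^1_0(I_n+\vartheta B)^d$ with
\begin{equation}\label{eq:ext}
\D(T_nv)=\D(v)\text{ in }I_n,\qquad\|\nabla T_nv\|\lesssim\|\D(v)\|_{\Ld^2(I_n)}.
\end{equation}
Indeed, one subtracts a rigid motion, applies Korn's inequality, extends and cuts off, and corrects the divergence in the collar around $I_n$ with the Bogovskii operator~\cite[Section~III.3]{Galdi}. The ball conditions make the constants uniform. We take the extension of least Dirichlet energy, which is linear in $\D(v)$ and commutes with translations.

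\subsection{Passive corrector problems}
Fix a countable $\mathbb Q$-algebra $\Dc\ni1$ of bounded random variables with smooth realizations, stable under differentiation and dense in $H^1(\Omega)$. Such an algebra is generated by mollifying a countable dense family of bounded variables. We use two classical consequences of ergodicity, see~\cite[Chapter~7]{JKO}:
\begin{enumerate}[---]
\item every centered $X\in\Ld^2(\Omega)$ is a limit of variables $\Div X'$ with $X'\in\Dc^d$;
\item $\Ld^2(\Omega)^{d\times d}=\R^{d\times d}\oplus\Ld^2_\pot\oplus\Ld^2_\sol$ orthogonally, where $\Ld^2_\sol$ is the closure of the fields $(\Div\Upsilon)_{ij}=\partial_k\Upsilon_{ijk}$ with $\Upsilon_{ijk}=-\Upsilon_{ikj}\in\Dc$.
\end{enumerate}

\begin{lem}\label{lem:pas}$ $
\begin{enumerate}[(i)]
\item $\Psi_E$ is well defined, is linear in $E$, and satisfies $\|\Psi_E-E\|^2\lesssim\lambda|E|^2$.
\item There is a unique $\Lambda\in\frac1d\Id+(\Ld^2_\pot)^s$ that is orthogonal to $\Vc_0$, vanishes in $\Ic$, and satisfies $\tr\Lambda=(1-\lambda)^{-1}\one_{\R^d\setminus\Ic}$.
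\item Let $Y\in\Ld^2(\Omega;\Sd)$ be orthogonal to $\Vc_0$, and define $\bar Y\in\Md$ by $F:\bar Y=\E[\Psi_F:Y]$. Then $Y-\bar Y$ is a limit in $\Ld^2(\Omega)$ of fields
\begin{equation}\label{eq:dual}
\Div\Upsilon+p\Id+\one_\Ic R,
\end{equation}
where $\Upsilon$ is as above, $R$ is symmetric, and all entries of $\Upsilon,p,R$ are in $\Dc$. In particular, almost surely, $\int_{\R^d}Y:\D(v)=0$ for all compactly supported $v\in H^1(\R^d)^d$ with $\Div v=0$ and $\D(v)|_\Ic=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The field $E-\sum_n\D(T_n(Ex))$ belongs to $\Vc$ and has mean $E$. Among such fields, $\Psi_E$ minimizes $\|e\|^2=|E|^2+\|e-E\|^2$. This gives~(i).

For~(ii), the spectral theorem gives $Z=\nabla^2\triangle^{-1}((1-\lambda)^{-1}\one_{\R^d\setminus\Ic}-1)\in\Ld^2_\pot$. Almost surely, $\frac1d\Id+Z=\nabla\zeta$ for some $\zeta\in H^1_\loc(\R^d)^d$, which is divergence-free in $\Ic$. We take $\Lambda:=(1-\Pi_0)(\D(\zeta)-\sum_n\D(T_n\zeta))$. The difference of two solutions lies in $\Vc_0\cap\Vc_0^\perp$.

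For~(iii), note that $Y-\bar Y$ is symmetric and orthogonal to $\Vc$. In $\Ld^2(\Omega)^{d\times d}$, it is thus orthogonal to the intersection of the closed subspaces $(\Ld^2_\sol)^\perp$, $\{W:\tr W=0\}$, and $\{W:\one_\Ic W^s=0\}$. So it belongs to the closure of the sum of their orthogonal complements, which is the first claim. Along a subsequence, the approximations converge almost surely in $\Ld^2_\loc(\R^d)$. The second claim follows because constants and fields of the form~\eqref{eq:dual} are orthogonal to $\nabla v$.
\end{proof}

\subsection{A gain from the separation of particles}
Swimming forces act near the particles, and the strain is also sensed there. We show that each of these two restrictions gains the square root of a volume fraction. In~\cite{BDG} one factor is obtained directly, while the other is only approached, through the $\Ld^p$ theory of H\"ofer~\cite{Hofer}. We use duality and the following local estimate instead.

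\begin{lem}\label{lem:local}
Let $R\ge4$, $O:=B_R(x_n)$, and $Z\in W^{1,\infty}(O;\Sd)$. Let $w\in H^1(O)^d$ be divergence-free and rigid in $I_n$. Assume that $\int_O(\D(w)-Z):\D(v)=0$ for all $v\in H^1_0(O)^d$ with these two properties. Then
\[\int_{B_n}|\D(w)|^2\lesssim R^{-d}\int_O|\nabla w|^2+\sup_O\big(|Z|+R|\nabla Z|\big)^2.\]
\end{lem}

\begin{proof}
Let $w'\in w+H^1_0(O)^d$ solve $-\triangle w'+\nabla p=-2\Div Z$ and $\Div w'=0$ in $O$. The energy estimate gives $\int_O|\nabla w'|^2\lesssim\int_O(|\nabla w|^2+|Z|^2)$. Interior regularity for the Stokes system~\cite[Section~IV.4]{Galdi} gives
\[\sup_{B_n}|\nabla w'|^2\lesssim\fint_O|\nabla w'|^2+R^2\sup_O|\nabla Z|^2.\]
The field $v=w-w'+T_nw'$ is a test function for both equations, so $\int_O\D(w-w'):\D(v)=0$. Hence $\|\D(w-w')\|_{\Ld^2(O)}\le\|\D(T_nw')\|\lesssim\sup_{B_n}|\nabla w'|$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:gain}
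Let $\rho\in(0,\infty)$, $\delta=\rho\e$, and $r:=\min\{\ell,1+\rho\}$. For all $G$ in $\Ld^2(\R^d;\Sd)$, respectively in $\Ld^2(\Omega;\Sd)$, we have
\[\|\one_{\Ic_\e}\,\chi_\delta\ast\Pi_\e(\one_{\Ic_\e^+}G)\|\lesssim r^{-d}\|G\|,\qquad\|\one_\Ic\,\chi_\rho\ast\Pi_0(\one_{\Ic^+}G)\|\lesssim r^{-d}\|G\|.\]
\end{lem}

\begin{proof}
All the operators involved have norm at most one, so we may assume $r\ge8$. For the first estimate, rescale to $\e=1$, and let all indices run over $\Nc_\e$. Given $F\in\Ld^2(\R^d;\Sd)$, set
\[Z:=\check\chi_\rho\ast(\one_{\Ic_\e}F),\qquad\D(w):=\Pi_\e Z,\qquad F_n:=\|F\|_{\Ld^2(I_n)}.\]
By duality, it suffices to show that $\sum_m\int_{B_m}|\D(w)|^2\lesssim r^{-2d}\sum_nF_n^2$.

We have $|Z|+r|\nabla Z|\lesssim\rho^{-d}\sum_nF_n\one_{B_{1+\rho}(x_n)}$. By~\eqref{eq:count}, a ball of radius $2\rho$ contains at most $C(\rho/r)^d$ centers. With $z_m:=\sup_{B_{r/2}(x_m)}(|Z|+r|\nabla Z|)$, the Cauchy--Schwarz inequality then yields
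\[|Z|^2\lesssim(\rho r)^{-d}\sum_nF_n^2\one_{B_{2\rho}(x_n)},\qquad z_m^2\lesssim(\rho r)^{-d}\sum_{n:|x_n-x_m|\le2\rho}F_n^2.\]
It follows that $\|Z\|^2\lesssim r^{-d}\sum_nF_n^2$ and $\sum_mz_m^2\lesssim r^{-2d}\sum_nF_n^2$. The balls $B_{r/2}(x_m)\subset I_m+\ell B$ are disjoint, lie in the domain, and meet one particle each. Since $\|\nabla w\|^2=2\|\D(w)\|^2\le2\|Z\|^2$, Lemma~\ref{lem:local} gives
\[\sum_m\int_{B_m}|\D(w)|^2\lesssim r^{-d}\|Z\|^2+\sum_mz_m^2\lesssim r^{-2d}\sum_nF_n^2.\]

For the second estimate, take $F\in\Ld^2(\Omega;\Sd)$, $Z:=\check\chi_\rho\ast(\one_\Ic F)$, and $\D(w):=\Pi_0Z$ with $\nabla w\in\Ld^2_\pot$. By Lemma~\ref{lem:pas}(iii) with $Y=\D(w)-Z$, Lemma~\ref{lem:local} applies almost surely in every $B_{r/2}(x_m)$. We sum the same local inequalities over $x_m\in B_R$, divide by $|B_R|$, and let $R\uparrow\infty$ using the ergodic theorem.
\end{proof}

\subsection{Active corrector problems}

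\begin{lem}\label{lem:cell}
Let $c_0$ be small enough. Assume that $\rho=\infty$, or that $\kappa\le c_0\min\{\ell,1+\rho\}^d$. Then~\eqref{eq:cell} has a unique solution $e_E^\rho\in\Vc$, and
\[\|\one_\Ic\,\chi_\rho\ast(e_E^\rho-e_{E'}^\rho)\|\lesssim\lambda^{\frac12}|E-E'|,\qquad|\Ba^\rho(E)-\Ba^\rho(E')|\lesssim\lambda|E-E'|.\]
If $\kappa\le c_0\min\{\ell,1\}^d$, then $\rho\mapsto\Ba^\rho(E)$ is continuous on $[0,\infty]$, and $\Ba^0\equiv\Ba(0)$.
\end{lem}

\begin{proof}
In terms of $Y=\one_\Ic\,\chi_\rho\ast e_E^\rho\in\Ld^2(\Omega;\Md)$, the problem is equivalent to
\[Y=\one_\Ic\,\chi_\rho\ast\big(\Psi_E-\kappa\Pi_0\Gc(Y)\big).\]
For $0<\rho<\infty$, the right-hand side is a $\frac12$-contraction by~\eqref{eq:Lip} and Lemma~\ref{lem:gain}. For $\rho\in\{0,\infty\}$ it is independent of $Y$. There is thus a unique solution $Y_E^\rho$, and by Lemma~\ref{lem:pas}(i),
\[\|Y_E^\rho-Y_{E'}^\rho\|\le2\|\one_\Ic\,\chi_\rho\ast\Psi_{E-E'}\|\lesssim\lambda^{\frac12}|E-E'|.\]
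Similarly $\|\one_{\Ic^+}\Psi_F\|\lesssim\lambda^{\frac12}|F|$, and the bound on $\Ba^\rho$ follows by the Cauchy--Schwarz inequality. The operators $\chi_\rho\ast$ are strongly continuous on $\Ld^2(\Omega)$ with respect to $\rho\in[0,\infty]$, by the mean ergodic theorem at $\infty$. As the contraction is uniform, $Y_E^\rho$ is continuous in~$\rho$. Finally, $Y_E^0=0$ since elements of $\Vc$ vanish in $\Ic$.
\end{proof}

The coefficients in the limit pressure are defined by
\begin{equation}\label{eq:bc}
\bb:E:=2\E[\Lambda:\Psi_E],\qquad\cc^\rho(E):=2\E[\Lambda:G_E^\rho].
\end{equation}
As $\Ba^\rho$ is trace-free, $\cc^\rho$ includes the isotropic part of the force dipoles.

\section{Proof of the homogenization results}\label{sec:hom}

\subsection{Well-posedness of the hydrodynamic model}
Define $S_\e\in\D(H^1_0(U)^d)$ by $2\int_US_\e:\D(v)=\int_{U\setminus\Ic_\e}h\cdot v$ for all $v\in H^1_0(U)^d$. Then~\eqref{eq:model} takes the form
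\begin{equation}\label{eq:lin}
\D(u_\e)=\Pi_\e(S_\e-\kappa G_\e),
\end{equation}
with $G_\e=\Gc_\e(\chi_\delta\ast\D(u_\e))$. We first construct the pressure and the full stress.

\begin{lem}\label{lem:stress}
For all $v\in H^1_0(U)^d$,
\begin{equation}\label{eq:dist}
\inf_{v'\in V_\e}\|\nabla(v-v')\|\lesssim_U\|\Div v\|+\|\one_{\Ic_\e}\D(v)\|.
\end{equation}
Let $u_\e\in V_\e$ satisfy~\eqref{eq:lin} for some $G_\e\in\Ld^2(\R^d;\Sd)$. Then there exist $P_\e$ of mean zero and vanishing in $\Ic_\e$, and a symmetric $R_\e$ vanishing outside $\Ic_\e$, such that $\|(P_\e,R_\e)\|\lesssim_U\|h\|+\kappa\|G_\e\|$ and
\begin{equation}\label{eq:sigma}
-\Div(2\sigma_\e)=h\one_{U\setminus\Ic_\e}~\text{ in }U,\qquad\sigma_\e:=\D(u_\e)+\kappa G_\e-\tfrac12P_\e\Id+R_\e.
\end{equation}
\end{lem}

\begin{proof}
For~\eqref{eq:dist}, make $v$ divergence-free with the Bogovskii operator in $U$, and then subtract the rescaled extensions~\eqref{eq:ext}, whose supports are disjoint. Next, the linear form $v\mapsto\int(\D(u_\e)+\kappa G_\e-S_\e):\D(v)$ vanishes on $V_\e$. By~\eqref{eq:dist}, it is a bounded linear function of $(\Div v,\one_{\Ic_\e}\D(v))$, and the Riesz theorem provides $P_\e$ and $R_\e$. To normalize, we subtract a constant from $P_\e$ and move its restriction to $\Ic_\e$ into $R_\e$.
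\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Through $Y=\one_{\Ic_\e}\chi_\delta\ast\D(u_\e)$, solutions are in bijection with fixed points in $\Ld^2(\R^d;\Md)$ of
\[\Phi_\e(Y):=\one_{\Ic_\e}\,\chi_\delta\ast\Pi_\e\big(S_\e-\kappa\Gc_\e(Y)\big).\]
Under~\eqref{eq:small} with $c_0$ small, this is a $\frac12$-contraction by~\eqref{eq:Lip} and Lemma~\ref{lem:gain}. That lemma also gives $\|\Phi_\e(0)\|\lesssim_U1+\|h\|$. There is thus a unique fixed point, which obeys the same bound, and~\eqref{eq:apriori} follows from~\eqref{eq:lin} and Lemma~\ref{lem:stress}.

For sublinear forces and any $\alpha>0$, we have $\|\Gc_\e(Y)\|\le\alpha\|Y\|+C_{\alpha,U}$. Hence, whatever $\kappa$ is, $\|\Phi_\e(Y)\|\le\frac12\|Y\|+K$ with $K$ independent of $\e,\delta$. The map $\Phi_\e$ is continuous, and it is compact because it depends on finitely many averages of $Y$. Schauder's theorem gives a fixed point, and all fixed points satisfy $\|Y\|\le2K$.
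\end{proof}

We also record the well-posedness of~\eqref{eq:hom}. Freezing $\bar E$ and solving the linear Stokes system defines a map on divergence-free fields in $H^1_0(U)^d$. For the norm $\|\Bp^{1/2}\D(\cdot)\|$, its Lipschitz constant is at most $\theta$ when $\rho=\infty$. Under~\eqref{eq:small} it is at most $C\kappa\lambda\lesssim c_0$ for every $\rho$, by Lemma~\ref{lem:cell}. Decreasing $c_0$ if necessary, we obtain a contraction in the setting of both theorems.

\subsection{Two-scale limits}\label{sec:2s}
We use the following version of the convergence of~\cite{ZP}. A \emph{simple field} is a finite sum $W=\sum_ia_iX_i$, with $X_i\in\Dc$ and tensor-valued $a_i\in C_c^\infty(U)$. We set $W^\e:=\sum_ia_iX_i^\e$. Simple fields are dense in $\Ld^2(U\times\Omega)$. By the ergodic theorem, almost surely, $\|W^\e\|\to\|W\|$ for all of them. For $Y_\e$ bounded in $\Ld^2(\R^d)$ and $Y\in\Ld^2(U\times\Omega)$, we write
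\begin{align*}
Y_\e\wts Y&\quad\text{if}\quad\textstyle\int Y_\e:W^\e\to\int_U\E[Y:W]\quad\text{for all simple }W,\\
Y_\e\sts Y&\quad\text{if}\quad\limsup\|Y_\e-W^\e\|\le\|Y-W\|\quad\text{for all simple }W.
\end{align*}
The following facts are obtained by density and diagonal arguments.
\begin{enumerate}[---]
\item Bounded sequences have weakly two-scale convergent subsequences, and $Y_\e\wts Y$ implies $Y_\e\cvf\E[Y]$ in $\Ld^2(U)$.
\item Strong convergence is equivalent to weak convergence together with $\|Y_\e\|\to\|Y\|$. The scalar product of a weakly and a strongly convergent sequence passes to the limit.
\item Every $Y$ is a strong limit, and two sequences with the same strong limit differ by $o(1)$ in $\Ld^2$. The strong limits of sequences taken in prescribed subspaces form a closed subspace.
\item For $X\in\Ld^2(\Omega)$, almost surely, $\one_OX^\e\sts\one_OX$ for all measurable $O\subset U$.
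\end{enumerate}
The ergodic theorem will be applied only to countably many random variables, which do not depend on $h$ or on the sequence~\eqref{eq:regime}. We fix a realization that is typical for all of them.

\begin{lem}\label{lem:2s}
Assume~\eqref{eq:regime} and $Y_\e\sts Y$, with values in $\Sd$, and in $\Md$ for item~(ii).
\begin{enumerate}[(i)]
\item $\one_{\Ic_\e}Y_\e\sts\one_\Ic Y$ and $\one_U\chi_\delta\ast Y_\e\sts\chi_{\delta_0}\ast_x\chi_\rho\ast_\omega Y$, where subscripts indicate the variable of convolution.
\item $\Gc_\e(Y_\e)\sts\Gc(Y)$, where $\Gc$ acts at each fixed $x$.
\item $\Pi_\e Y_\e\sts\Pi Y:=\Psi_{\D(u)}+\Pi_0Y$, where the divergence-free field $u\in H^1_0(U)^d$ is determined by
\[\int_U\D(v):\Bp\D(u)=\int_U\E[\Psi_{\D(v)}:Y]\quad\text{for all divergence-free }v\in H^1_0(U)^d.\]
If only $Y_\e\wts Y$, then $\Pi_\e Y_\e\wts\Pi Y$.
\end{enumerate}
\end{lem}

\begin{proof}
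We split the proof into three steps. The maps in~(i) and~(ii) are uniformly Lipschitz on $\Ld^2$, so for these items it suffices to treat $Y_\e=Y^\e$ with $Y$ in a dense set.

\step1{Proof of~(i).}
Let $Y=aX$ be simple. The first claim holds because $\Ic_\e$ and $\e\Ic$ agree on the support of $a$ for small $\e$. If $\rho<\infty$, then $\delta\to0$ and $\chi_\delta\ast Y^\e=a(\chi_{\delta/\e}\ast X)^\e+O(\delta)$. Since $|\chi_s\ast X-\chi_t\ast X|\le|s-t|\|\nabla X\|_{\Ld^\infty}$, we conclude by approximating $\rho$ with rationals. If $\rho=\infty$, we approximate $X-\E[X]$ by $\Div X'$ with $X'\in\Dc^d$. Integration by parts gives $\chi_\delta\ast(a(\Div X')^\e)=O(\e+\e/\delta)$, while $\chi_\delta\ast a\to\chi_{\delta_0}\ast a$.

\step2{Proof of~(ii).}
Let $Y=\sum_{i=0}^k\one_{Q_i}X_i$, where $Q_1,\dots,Q_k$ are disjoint cubes in $U$, $Q_0$ is the rest of $U$, and the $X_i$ have coordinates in $\Dc$ in a fixed basis of $\Md$. The fields $\Gc_\e(Y^\e)$ and $\sum_i\one_{Q_i}\Gc(X_i)^\e$ agree outside an $O(\e)$-neighborhood of $\bigcup_i\partial Q_i$. Both have bounded quadratic averages on all balls of radius $\e$. Their difference thus tends to zero in $\Ld^2$, and the second converges strongly to $\Gc(Y)$.

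\step3{Proof of~(iii).}
The operator $\Pi$ is the orthogonal projection onto the closed subspace
\[\Wc:=\{\Psi_{\D(v)}:v\in H^1_0(U)^d,~\Div v=0\}\oplus\Ld^2(U;\Vc_0).\]
For all $v\in H^1_0(U)^d$ and $Z\in\Ld^2(U;\Ld^2_\pot)$,
\begin{equation}\label{eq:recov}
\text{there are }v_\e\in H^1_0(U)^d\text{ with }\nabla v_\e\sts\nabla v+Z.
\end{equation}
Indeed, for $Z=\sum_ia_i\nabla\phi_i$ with $a_i\in C_c^\infty(U)$ and $\phi_i\in\Dc^d$, we take $v_\e=v+\e\sum_ia_i\phi_i^\e$, and such $Z$ are dense. If $\D(v)+Z^s\in\Wc$, then $\Div v_\e$ and $\one_{\Ic_\e}\D(v_\e)$ tend to zero in $\Ld^2$. By~\eqref{eq:dist}, every element of $\Wc$ is therefore a strong limit of elements of $\D(V_\e)$.

Conversely, let $v_\e\in V_\e$ satisfy $\nabla v_\e\wts W$. Then $\E[W]=\nabla v$ for some divergence-free $v\in H^1_0(U)^d$. For Lipschitz $a$ with compact support in $U$, the skew-symmetry of $\Upsilon$ gives
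\begin{equation}\label{eq:curl}
\int a\,\nabla v_\e:(\Div\Upsilon)^\e=-\e\int\partial_j(v_\e)_i\,\Upsilon_{ijk}^\e\,\partial_ka.
\end{equation}
Hence $W(x)$ is orthogonal to $\Ld^2_\sol$ for almost all $x$. Also $\tr W=0$, and $\one_\Ic W^s=0$ by~(i) and duality. Thus $W^s\in\Wc$.

Any weak two-scale limit point $e$ of $\Pi_\e Y_\e$ therefore lies in $\Wc$. Testing with strongly convergent sequences in $\D(V_\e)$ shows that $e-Y$ is orthogonal to $\Wc$, so $e=\Pi Y$. This only uses $Y_\e\wts Y$. If $Y_\e\sts Y$, then also $\|\Pi_\e Y_\e\|^2=\int\Pi_\e Y_\e:Y_\e\to\|\Pi Y\|^2$.
\end{proof}

We deduce the homogenization of the problem with a given active stress.

\begin{lem}\label{lem:linhom}
Let $u_\e$ satisfy~\eqref{eq:lin} with $G_\e\wts G$, and define $\bar G\in\Ld^2(U;\Md)$ by $F:\bar G=\E[\Psi_F:G]$. Let $(u,P)\in H^1_0(U)^d\times\Ld^2(U)/\R$ solve
\[-\Div(2\Bp\D(u)+2\kappa\bar G)+\nabla P=(1-\lambda)h,\qquad\Div u=0.\]
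Then $u_\e\cvf u$ in $H^1_0(U)^d$ and $\D(u_\e)\wts\Psi_{\D(u)}-\kappa\Pi_0G$, the latter convergence being strong if $G_\e\sts G$. Moreover, $P_\e\cvf(1-\lambda)(P+\bb:\D(u)+2\kappa\E[\Lambda:G])$, normalized to mean zero.
\end{lem}

\begin{proof}
We have $h\one_{U\setminus\Ic_\e}\cvf(1-\lambda)h$ in $\Ld^2(U)$, hence strongly in $H^{-1}(U)$. So $S_\e$ converges in $\Ld^2$, and the claims on the velocity follow from Lemma~\ref{lem:2s}(iii).

By Lemma~\ref{lem:stress}, $P_\e\cvf Q$ along a subsequence. Let $v\in C_c^\infty(U)^d$, and let $F$ be the trace-free part of $\D(v)$. By~\eqref{eq:recov} there are $v_\e\cvf v$ in $H^1_0(U)^d$ with $\D(v_\e)\sts\Psi_F+\Lambda\Div v$. Then $\one_{\Ic_\e}\D(v_\e)$ and $\Div v_\e-(1-\lambda)^{-1}\one_{U\setminus\Ic_\e}\Div v$ tend to zero in $\Ld^2$. We test~\eqref{eq:sigma} with $v_\e$ and use that $\Psi_F$ and $\Lambda$ are orthogonal to $\Vc_0$. In the limit,
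\[2\int_U\E\big[(\Psi_{\D(u)}+\kappa G):(\Psi_F+\Lambda\Div v)\big]-\frac1{1-\lambda}\int_UQ\Div v=(1-\lambda)\int_Uh\cdot v.\]
This identifies $Q$ up to a constant, which is fixed by $\int_UQ=0$.
\end{proof}

\subsection{Homogenization at all sensing scales}
We prove Theorem~\ref{th:all}. Let $\bar u$ solve~\eqref{eq:hom}. With $Y_E^\rho$ as in the proof of Lemma~\ref{lem:cell}, define the following elements of $\Ld^2(U\times\Omega)$:
\[Y:=Y^\rho_{\bar E},\qquad G:=\Gc(Y)=G^\rho_{\bar E},\qquad e:=\Psi_{\D(\bar u)}-\kappa\Pi_0G.\]
We claim that $\one_\Ic\,\chi_{\delta_0}\ast_x\chi_\rho\ast_\omega e=Y$. If $\rho<\infty$, this holds because $\delta_0=0$ and $e=e^\rho_{\bar E}$. If $\rho=\infty$, both sides equal $\one_\Ic\bar E$.

Choose any $\Md$-valued $Y_\e'\sts Y$. By Lemma~\ref{lem:2s}(ii), $\Gc_\e(Y_\e')\sts G$. By Lemma~\ref{lem:linhom} and~\eqref{eq:hom}, $\Pi_\e(S_\e-\kappa\Gc_\e(Y_\e'))\sts e$. By Lemma~\ref{lem:2s}(i), $\Phi_\e(Y_\e')\sts Y$. As $\Phi_\e$ is a $\frac12$-contraction, its fixed point $Y_\e$ satisfies
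\[\|Y_\e-Y_\e'\|\le2\|\Phi_\e(Y_\e')-Y_\e'\|\to0.\]
Hence $G_\e=\Gc_\e(Y_\e)\sts G$, and Lemma~\ref{lem:linhom} yields~\eqref{eq:conv} and~\eqref{eq:corr}.\qed

\subsection{Homogenization up to the critical activity}\label{sec:crit}
We turn to Theorem~\ref{th:crit}. The map $\Phi_\e$ need no longer be a contraction, since $\theta<1$ gives no control on atypical regions of the suspension. Such regions have small volume, and we make them negligible by working in $\Ld^p$ with $p<2$.

Let $u_\e$ be a bounded sequence of solutions, with $\e/\delta\to0$. Set $E_\e:=\chi_\delta\ast\D(u_\e)$ and $G_\e:=\Gc_\e(E_\e)$. The fields $E_\e$, $G_\e$, and $\sigma_\e$ are bounded in $\Ld^2$, and
\begin{equation}\label{eq:slow}
\e\|\nabla E_\e\|\lesssim\e/\delta\to0.
\end{equation}
We write $A_\e\approx A_\e'$ if $\int a_\e(A_\e-A_\e')\to0$ for every uniformly bounded sequence of Lipschitz functions $a_\e$, supported in a fixed compact subset of $U$, with $\e\|\nabla a_\e\|_{\Ld^\infty}\to0$. We split the proof into four steps. The first two do not use $\theta<1$.

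\step1{Averaging of the active stress: for all $F\in\Md$,}
\begin{equation}\label{eq:avg}
G_\e:\Psi_F^\e\approx F:\Ba(E_\e).
\end{equation}
It suffices to take $F$ in a basis. For $E\in\Md$, consider the stationary field
\[X_E:=\sum_n\frac{\one_{I_n}}{|I_n|}\int_{B_n}g_n(E):\Psi_F\;-\;F:\Ba(E).\]
It is centered by definition of $\Ba$, and it satisfies pointwise
\[|X_0|\le H,\quad|X_E-X_{E'}|\le H|E-E'|,\qquad H:=C+C\sum_n\one_{I_n}\|\Psi_F\|_{\Ld^2(B_n)}\in\Ld^2(\Omega).\]
We freeze $a_\e$ on each ball $\e B_n$, and compare $E_\e$ with its average on $\e I_n$ by Poincar\'e's inequality. This gives, for small $\e$,
\begin{multline*}
\Big|\int a_\e\big(G_\e:\Psi_F^\e-F:\Ba(E_\e)\big)-\int a_\e(x)X^\e_{E_\e(x)}(x)\,dx\Big|\\
\lesssim\Big(\e\|\nabla a_\e\|_{\Ld^\infty}(1+\|E_\e\|)+\e\|\nabla E_\e\|\Big)\|H^\e\|_{\Ld^2(U)}\to0.
\end{multline*}
It remains to show that $X^\e_{E_\e}\approx0$. Given $K\in\mathbb N$, choose finitely many nonnegative $\zeta_i\in C_c^\infty(\Md)$, each supported within distance $1/K$ of a rational matrix $E^i$, such that $\sum_i\zeta_i\le1$ with equality on $\{|E|\le K\}$. Then
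\[\Big|X_E-\sum_i\zeta_i(E)X_{E^i}\Big|\le\frac HK+2H|E|\one_{|E|>K}\le\frac HK+\frac{2|E|^2}{\sqrt K}+2|E|H\one_{H>\sqrt K}.\]
We evaluate this at $x/\e$ with $E=E_\e(x)$ and integrate over $U$. By the ergodic theorem, the limit superior is at most $C(K^{-1/2}+\|H\one_{H>\sqrt K}\|_{\Ld^2(\Omega)})$, which vanishes as $K\uparrow\infty$. Finally, $\zeta_i(E_\e)X_{E^i}^\e\approx0$ for each $i$. Indeed, $X_{E^i}$ is a limit of variables $\Div X'$ with $X'\in\Dc^d$, and by~\eqref{eq:slow},
\[\int a_\e\zeta_i(E_\e)(\Div X')^\e=-\e\int\nabla(a_\e\zeta_i(E_\e))\cdot(X')^\e\to0.\]

\step2{Constitutive law at the sensing scale.}
We claim that in $U$,
\begin{equation}\label{eq:law}
\sigma_\e=\Bp\D(u_\e)+\kappa\Ba(E_\e)-q_\e\Id+\Xi_\e,\qquad\Xi_\e\approx0,
\end{equation}
where $q_\e:=-\frac1d\tr\sigma_\e$, and where $\Xi_\e$ is $\Md$-valued and bounded in $\Ld^2$.

For $\phi\in\Dc^d$, testing~\eqref{eq:sigma} with $\e a_\e\phi^\e$ shows that $\sigma_\e:(\nabla\phi)^\e\approx0$. As $\sigma_\e$ is symmetric and $\Psi_F-F\in(\Ld^2_\pot)^s$, we deduce by approximation
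\[\sigma_\e:F\approx\sigma_\e:\Psi_F^\e=(\D(u_\e)+\kappa G_\e):\Psi_F^\e.\]
The equality holds because $\Psi_F$ is trace-free and vanishes in $\Ic$. By Lemma~\ref{lem:pas}(iii), $\Psi_F-\Bp F$ is a limit of fields $W$ of the form~\eqref{eq:dual}. Each of them satisfies $\nabla u_\e:W^\e\approx0$, by~\eqref{eq:curl} and the constraints on $u_\e$. Hence $\D(u_\e):\Psi_F^\e\approx F:\Bp\D(u_\e)$. Together with~\eqref{eq:avg}, this proves~\eqref{eq:law}.

\step3{The sequence $E_\e$ is precompact in $\Ld^1(U)$.}
If $\delta_0>0$, it is bounded in $H^1$, so we assume $\delta\to0$. Fix $\eta\in C_c^\infty(U)$ and $1<p<2$. We apply~\eqref{eq:law} with $a_\e=\eta\,\check\chi_\delta\ast s_\e$, where $s_\e$ is the sign of an entry of $\chi_\delta\ast(\eta\Xi_\e)$. This choice is allowed since $\e/\delta\to0$. It shows that $\chi_\delta\ast(\eta\Xi_\e)\to0$ in $\Ld^1$, and by interpolation,
\begin{equation}\label{eq:Xi}
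\chi_\delta\ast(\eta\Xi_\e)\to0\quad\text{in }\Ld^p(\R^d).
\end{equation}

For $T\in\Ld^2(\R^d;\Md)$, set $\Gamma T:=\D(z)$, where $z\in\dot H^1(\R^d)^d$ is divergence-free and $\Div(\Bp\D(z)-T)$ is a gradient. The operator $\Bp^{1/2}\Gamma\Bp^{1/2}$ is an orthogonal projection on $\Ld^2$. It is also a Fourier multiplier whose symbol is homogeneous of degree zero and smooth on the sphere. By the Mikhlin and Riesz--Thorin theorems, its norm on $\Ld^p$ is bounded by a constant $C_p$ with $C_p\to1$ as $p\uparrow2$. We choose $p$ such that $C_p\theta<1$.

Now take $T_\e:=\eta(\kappa\Ba(E_\e)+\Xi_\e)$, write $\Gamma T_\e=\D(z_\e)$, and set $w_\e:=\eta u_\e+z_\e$. Extend $\Bp$ to $\Sd$ by $\Bp\Id=\Id$. By~\eqref{eq:law}, for some pressure $p_\e$ we have in $\R^d$
\[-\Div(\Bp\D(w_\e))+\nabla p_\e=-\Div\big(\eta\sigma_\e+\Bp(u_\e\otimes\nabla\eta)^s\big),\qquad\Div w_\e=u_\e\cdot\nabla\eta.\]
The first right-hand side is bounded in $\Ld^2$ by~\eqref{eq:sigma}, and the second is bounded in $H^1$. By Fourier transformation, $\nabla^2w_\e$ is bounded in $\Ld^2$. Hence $K_\e:=\eta\D(u_\e)+\Gamma T_\e$ is bounded in $H^1(\R^d)$.

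We convolve $K_\e$ with $\chi_\delta$, which commutes with $\Gamma$. The commutator $\eta E_\e-\chi_\delta\ast(\eta\D(u_\e))$ has bounded support and is $O(\delta)$ in $\Ld^2$. Using~\eqref{eq:Xi}, we obtain a closed equation for the sensed strain,
\begin{equation}\label{eq:closed}
\eta E_\e=-\kappa\,\chi_\delta\ast\Gamma\big(\eta\Ba(E_\e)\big)+\chi_\delta\ast K_\e+o(1)\qquad\text{in }\Ld^p(\R^d).
\end{equation}

Let $\Delta_yA:=A(\cdot+y)-A$, and consider the finite quantity
\[m:=\lim_{t\downarrow0}\,\limsup_{\e}\,\sup_{|y|\le t}\|\Bp^{1/2}\Delta_y(\eta E_\e)\|_{\Ld^p(\R^d)}.\]
The definition of $\theta$ and the smoothness of $\eta$ give
\[\kappa\|\Bp^{-1/2}\Delta_y(\eta\Ba(E_\e))\|_{\Ld^p}\le\theta\|\Bp^{1/2}\Delta_y(\eta E_\e)\|_{\Ld^p}+C|y|.\]
For small $y$, the field $\Delta_y(\eta E_\e)$ is supported in $U$, and $\|\Delta_y(\chi_\delta\ast K_\e)\|_{\Ld^p(U)}\lesssim|y|$. Applying $\Delta_y$ to~\eqref{eq:closed} thus yields $m\le C_p\theta m$, so that $m=0$. By the Kolmogorov--Riesz criterion, $\eta E_\e$ is precompact in $\Ld^p$. The claim follows, as $\eta$ is arbitrary and $E_\e$ is bounded in $\Ld^2$.

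\step4{Conclusion.}
Along a subsequence, $u_\e\cvf u$ in $H^1_0(U)^d$. By Step~3, $E_\e$ converges in $\Ld^1(U)$ to its weak limit $E_*:=\chi_{\delta_0}\ast\D(u)$. By~\eqref{eq:Lip}, $G_\e-\Gc_\e(E_*)$ is bounded in $\Ld^2$ and tends to zero in $\Ld^1$. Since simple fields are bounded, Lemma~\ref{lem:2s}(ii) gives $G_\e\wts\Gc(E_*)=G^\infty_{E_*}$. Lemma~\ref{lem:linhom} then shows that $u$ solves~\eqref{eq:hom} and that~\eqref{eq:conv} holds. By uniqueness for~\eqref{eq:hom}, the whole sequence converges.

For bounded forces, $\|g_n(E)-g_n(E')\|^2\lesssim|E-E'|$. Hence $\|G_\e-\Gc_\e(E_*)\|^2\lesssim\|E_\e-E_*\|_{\Ld^1(U)}\to0$, and~\eqref{eq:corr} follows from Lemma~\ref{lem:linhom}. The statement on sublinear forces follows from Proposition~\ref{prop:wp}.\qed

\section{Viscosity reduction and counterexamples}\label{sec:ex}

\subsection{Vanishing viscosity}
We prove Proposition~\ref{prop:visc}. Let $\zeta\ge0$ be smooth, radial, and compactly supported in $\{1<|x|<2\}$, with $\int\zeta\,|x|^2(1-|x|^{-d})=2d|B|$. The field $f^\circ(E):=\zeta Ex$ has no net force and no net torque. The flow around a single rigid ball in the strain $F$ is $Fx+\psi_F^\circ$, where for $|x|>1$ (see e.g.~\cite[Section~4]{BDG})
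\[\psi_F^\circ(x)=-\frac{d+2}2\,\frac{(x\cdot Fx)x}{|x|^{d+2}}\Big(1-\frac1{|x|^2}\Big)-\frac{Fx}{|x|^{d+2}}.\]
On the unit sphere, $Ex\cdot Fx$ has average $\frac1dE:F$, and $(x\cdot Ex)(x\cdot Fx)$ has average $\frac2{d(d+2)}E:F$. Hence
\[\int f^\circ(E)\cdot(Fx+\psi_F^\circ)=\frac{E:F}d\int\zeta\,|x|^2(1-|x|^{-d})=2|B|\,E:F.\]

Let $\boldsymbol A$ be the linear map $\Ba$ associated with the forces $f^\circ(E)(\cdot-x_n)$. By Lemma~\ref{lem:pas}(iii), we may apply Lemma~\ref{lem:local} to $w_n:=\psi_F-\psi_F^\circ(\cdot-x_n)$ with $Z=0$ and $R=\ell/2$. This gives
\[\int_{B_n}|\D(w_n)|^2\lesssim\ell^{-d}\Big(|F|^2+\int_{B_{\ell/2}(x_n)}|\nabla\psi_F|^2\Big).\]
By Lemma~\ref{lem:pas}(i), the sum of these terms per unit volume is $O(\lambda\ell^{-d}|F|^2)$. As the point process has intensity $\lambda/|B|$, the Cauchy--Schwarz inequality yields
\[\boldsymbol A=-\lambda\big(\Id+O(\ell^{-d/2})\big).\]
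For large $\ell$, the map $\boldsymbol M:=-\lambda\boldsymbol A^{-1}\Bp$ is thus well defined and close to the identity. We set $f_n(E):=cf^\circ(\boldsymbol M\pi(E))(\cdot-x_n)$, with $c=c(d)$ small enough for Hypothesis~\ref{hyp:swim}. Then $\Ba=-c\lambda\Bp\pi$. Both choices of $\pi$ have Lipschitz constant one for the norm $|\Bp^{1/2}\cdot|$, so $\theta=c\kappa\lambda$.\qed

\subsection{Optimality of the assumptions}
We prove the items of Proposition~\ref{prop:sharp} in three steps. By a lattice of spacing $R$ we mean $x_n=R(n+\xi)$, $n\in\Z^d$, with $\xi$ uniform in $[0,1]^d$.

\step1{Critical activity.}
For the bounded forces with $\theta=1$, every divergence-free $\bar u\in C_c^\infty(U)^d$ with $|\Bp^{1/2}\D(\bar u)|\le1$ solves the homogeneous limit system.

For the linear forces with $\theta=1$, we prove a stronger, local statement. Let $Q\subset U$ be an open cube. Consider the forces $m_nf_n$, where the $m_n\in\{0,1\}$ are arbitrary except that $m_n=1$ when $\e x_n\in Q$. Let $N_{\e,\delta}(Q)\in[0,\infty]$ be the infimum of $\|\nabla u_\e\|$ over all such choices and all corresponding solutions. We claim that almost surely
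\begin{equation}\label{eq:blow}
N_{\e,\delta}(Q)\to\infty\qquad\text{as }\delta\to0,~\e/\delta\to0.
\end{equation}
Otherwise there is a sequence of such solutions with $u_\e\cvf u$ in $H^1_0(U)^d$, and $G_\e,\sigma_\e$ are bounded in $\Ld^2$. Steps~1 and~2 of Section~\ref{sec:crit} use the form of the forces only near the support of $a_\e$, so~\eqref{eq:law} holds in $Q$ with $\kappa\Ba=-\Bp$. Both $\D(u_\e)$ and $E_\e$ converge weakly to $\D(u)$, so the trace-free part of $\sigma_\e$ tends weakly to zero in $Q$. By~\eqref{eq:sigma}, $h$ is then a gradient in $Q$, which is false.

\step2{Forces of linear growth.}
We place rare critical regions in an otherwise passive suspension. Start from the linear forces of Step~1 on a lattice of large spacing $R$, with the same $\kappa$. Let $U$ contain a cube of side $3a$, and choose $s_j>0$ with $\sum_j(2s_j)^d\le\theta_0$. Let $\mathcal Q_j$ be the finite family of open cubes of a grid of mesh $as_j/2$ that lie in $U$. By~\eqref{eq:blow}, there are increasing primes $p_j\ge2/s_j$ such that, for $\e_j:=a/(Rp_j)$,
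\[\mathbb P\Big[\min_{Q\in\mathcal Q_j}N_{\e_j,\sqrt{\e_j}}(Q)<j\Big]\le2^{-j}.\]

Let $A_j\subset\Z^d$ be the $p_j\Z^d$-periodic repetition of a discrete cube with $\lceil s_jp_j\rceil+1$ points per side. We shift each $A_j$ uniformly at random, independently of the others and of $\xi$. Keep the force $f_n$ if $n\in\bigcup_jA_j$, and replace it by zero otherwise. This suspension is stationary. It is ergodic because $\Z^d$ is dense in $\prod_j(\Z/p_j\Z)^d$, by the Chinese remainder theorem. The passive corrector is unchanged, and $\Ba$ is multiplied by the fraction of active particles. Hence $\theta\le\sum_j(2s_j)^d\le\theta_0$.

At scale $\e_j$, the pattern $A_j$ has period $a$. So $U$ contains a cube of side $as_j$ in which all particles are active, and this cube contains an element of $\mathcal Q_j$. By the Borel--Cantelli lemma, almost surely, every solution satisfies $\|\nabla u_{\e_j}\|\ge j$ for all large $j$.

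\step3{Sensing at the scale of the particles.}
We construct swimmers that can switch themselves on or off through a flow that no other particle feels. Take $I_n^\circ=B_\vartheta$ on a lattice of spacing $R=\rho+4$. For $\delta=\rho\e$, and in microscopic variables centered at a particle, the sensed strain is $\int k\D(u)$ with $k:=|B_\vartheta|^{-1}\check\chi_\rho\ast\one_{B_\vartheta}$. By the assumption on $\chi$, for small $\vartheta$ there is a ball $O\Subset B\setminus\overline{B_\vartheta}$ in which $k$ is not a polynomial of degree at most two.

We claim that there are $F\in\Md$ and a divergence-free $\phi\in C_c^\infty(O)^d$ with
\[\int k\,F:\D(\phi)=1.\]
If not, $F\nabla k$ is a gradient in $O$ for every $F\in\Md$. Then $\nabla^2k$ commutes with all of $\Md$, so $\nabla^2k=\mu\Id$ for some function $\mu$. For $i\ne j$ we get $\partial_j\mu=\partial_i\partial_{ij}k=0$, so $k$ is a polynomial of degree at most two in $O$, a contradiction.

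Set $f^1:=-\triangle\phi$. This force is orthogonal to rigid motions and generates exactly the flow $\phi$. By Lemma~\ref{lem:pas}(iii), it does not contribute to $\Ba$. Next, set $f^2:=\Div(2\zeta\Psi_F(x_n+\cdot))$ for some nonzero $\zeta\ge0$ in $C_c^\infty(O)$. By periodicity, $f^2$ is deterministic and independent of $n$. Its contribution $F'\in\Md$ to $\Ba$ satisfies
\[F:F'=R^{-d}\int\zeta\,|\Psi_F(x_n+\cdot)|^2>0,\]
since $\Psi_F$ has nonzero mean and is analytic in the connected fluid domain.

Let $s(t):=3\sin(2\pi t)$, and let $w$ be smooth and $4$-periodic with $w=1$ on $[0,1]$ and $w=0$ on $[2,3]$. For small $\beta>0$, define
\[\kappa f_n(E):=\big(s(F:E)f^1+\beta\,w(F:E)f^2\big)(\cdot-x_n),\]
where $\kappa$ is large enough for Hypothesis~\ref{hyp:swim}. Then $\kappa\Ba(E)=\beta w(F:E)F'$, so $\theta\le\theta_0$ for small $\beta$. For $j\in\Z$, the image of $[j,j+1]$ under $t\mapsto t-s(t)$ contains $[j-2,j+3]$. Therefore, for all $y\in\R$ and $m\in\{0,1\}$, there is $t\in\R$ with
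\begin{equation}\label{eq:switch}
t-s(t)=y,\qquad w(t)=m.
\end{equation}

Given a ball $O'\Subset U$, set $m_n:=\one_{O'}(\e x_n)$. Let $u_\e'$ solve~\eqref{eq:model} with $\kappa f_n$ replaced by the prescribed forces $\beta m_nf^2(\cdot-x_n)$. Let $t_n$ solve~\eqref{eq:switch} for $y_n:=F:\fint_{\e I_n}\chi_\delta\ast\D(u_\e')$ and $m_n$, and set
\[u_\e:=u_\e'+\e\sum_{n\in\Nc_\e}s(t_n)\,\phi(\tfrac\cdot\e-x_n)\in V_\e.\]
By the choice of $R$, each added flow is sensed only by its own particle. Hence $F:\fint_{\e I_n}\chi_\delta\ast\D(u_\e)=y_n+s(t_n)=t_n$, and $u_\e$ solves the nonlinear problem~\eqref{eq:model}. The difference $u_\e-u_\e'$ tends weakly to zero in $H^1_0(U)^d$. By Lemma~\ref{lem:linhom}, $u_\e$ converges weakly to the solution of
\[-\Div\big(2\Bp\D(u)+2\beta\one_{O'}F'\big)+\nabla P=(1-\lambda)h,\qquad\Div u=0.\]
If two distinct balls $O',O''$ gave the same limit, $\Div((\one_{O'}-\one_{O''})F')$ would be the gradient of an $\Ld^2$ function. That function would be locally constant off the two spheres, so $F'\nu$ would be parallel to $\nu$ for an open set of unit normals $\nu$. This is impossible, as $F'$ is trace-free and nonzero.\qed

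\end{document}
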